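\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Iq}{\mathbb{I}_q}
\newcommand{\Et}{E_q^{(t)}}
\newcommand{\Cq}{\mathcal{C}_{q,\ell}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Pigeonhole Proof of the Logarithmic Hausdorff Measure Bound for
the $p$-adic Littlewood Conjecture, with $t$-adic Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Badziahin, Pavlenkov and Zorin proved that the orbit closure $F_p(x)$ of a
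counterexample $x$ to the $p$-adic Littlewood conjecture has positive
Hausdorff measure for the gauge $1/\log(1/r)$. We give a short proof by the
pigeonhole principle, with no invariant measure, mass distribution principle
or base-$p$ coding. For every gauge $h$ it yields the explicit bound
\[
 \Haus^h(F_p(x))\geq\frac1{\log p}\,\liminf_{r\to0}h(r)\log(1/r),
\]
which contains all parts of their theorem.

The same argument applies to the $t$-adic conjecture over $\Fq$. We also
shorten the proof of their unconditional theorem for odd $q$, using the
symmetry $t\mapsto-t$, and show that in this case the exceptional set has
infinite logarithmic Hausdorff dimension.
\end{abstract}

\section{Introduction}

Fix a prime $p$. We write $|\cdot|_p$ for the usual $p$-adic absolute value
and $\|\cdot\|$ for the distance to the nearest integer. According to the
$p$-adic Littlewood conjecture of de Mathan and Teuli\'e~\cite{dMT}, the
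quantity
\begin{equation}\label{eq:mp}
 m_p(x)=\liminf_{q\to\infty}q|q|_p\|qx\|
\end{equation}
vanishes for all real $x$. Einsiedler and Kleinbock~\cite{EK} showed that the
set $E_p$ of exceptions has Hausdorff dimension zero, following the work of
Einsiedler, Katok and Lindenstrauss~\cite{EKL} on Littlewood's original
problem.

A lower bound was found recently by Badziahin, Pavlenkov and Zorin. Their
main result \cite[Theorem~2.2]{BPZ} says that the closure of the orbit of any
$x\in E_p$ under multiplication by $p$ modulo one has positive Hausdorff
measure for the gauge $h_1(r)=1/\log(1/r)$, and infinite measure for gauges
of larger order. Their proof, the only one we know of, first extends the
Diophantine inequality to the orbit closure and codes this set in base $p$.
It then constructs an invariant measure as a weak limit, bounds the mass of
cylinders through their disjoint preimages, and passes from cylinders to
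intervals. The mass distribution and comparison principles finish the
argument.

We prove the theorem, as Theorem~\ref{thm:main} below, without these steps.
From \cite{BPZ} we keep the choice of denominators $q=p^j-p^i$, which shows
that visits of the orbit to a set of diameter $r$ are at least
$\log_p(1/r)-O(1)$ steps apart. We apply this directly to the members of a
finite cover. If the visits to the $k$th member are at least $n_k$ steps
apart, then counting the points of a finite piece of the orbit gives
\begin{equation}\label{eq:intro-count}
 \sum_k\frac1{n_k}\geq1.
\end{equation}
This is already the required bound for the Hausdorff sum of the cover. It
handles all gauges at once, and the resulting constant does not depend
on~$x$.

The count behind \eqref{eq:intro-count} is the familiar one for the moduli of
a covering system of congruences. The link between recurrence and Hausdorff
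measure goes back to Boshernitzan~\cite{Bos}, and Pawelec~\cite{Paw} used it
to obtain lower bounds; both work with an invariant measure. Sums of
functions of return times over covers were studied by
Afraimovich~\cite{Afr}. Counting visits is also mentioned in
\cite[Section~3.1]{BPZ}, as a way of estimating the invariant measure of a
cylinder.

The $t$-adic Littlewood conjecture, also posed in \cite{dMT}, is the
corresponding statement for Laurent series. Over finite fields it was
disproved in characteristic $3$ by Adiceam, Nesharim and Lunnon~\cite{ANL},
in further characteristics in \cite{GR,AB}, and in all odd characteristics by
Lai and Sprang~\cite{LS}. There are two theorems in \cite{BPZ} about its
exceptional set $\Et$. The first is the analogue of the $p$-adic result, and
our argument gives it with no extra work (Theorem~\ref{thm:t}). The second
states that, for odd $q$, the set $\Et$ has infinite measure for the gauge
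$(\log(1/r))^{-A}$ whenever
\begin{equation}\label{eq:Aq}
 0<A\leq A_q=\frac{q-1}2\log_2(q-1).
\end{equation}
It rests on the descent of Lai and Sprang. We keep their descent, but apply
it to reduced fractions and compare $f(t)$ with $f(-t)$. This removes the
parity cases and the Vandermonde system of \cite{LS,BPZ}. We obtain the
result for every $A>0$ (Theorem~\ref{thm:odd}).

The proof of the main theorem consists of Sections~\ref{sec:lemma}
and~\ref{sec:proof}. No result from the papers cited above is used in any of
our proofs.

\paragraph{Further questions.}
It is asked in \cite{BPZ} whether a non-empty $E_p$ must have positive
measure for $(\log(1/r))^{-A}$ with some, or even every, $A>1$.
Theorem~\ref{thm:odd} answers the $t$-adic version of this question for odd
$q$. We do not settle it for $E_p$ or in characteristic two.
Remark~\ref{rem:sharp} shows that our pigeonhole lemma cannot be improved for
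this purpose.

\section{The Exceptional Set for the \texorpdfstring{$p$}{p}-adic Littlewood
Conjecture}

\subsection{Notation and the main result}

By a gauge we mean a continuous non-decreasing function
$h:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The associated
Hausdorff measure of a subset $E$ of a metric space is
\[
 \Haus^h(E)=\sup_{\delta>0}\ \inf\Bigl\{\sum_k h(\diam U_k):
 E\subseteq\bigcup_kU_k,\ \diam U_k\leq\delta\Bigr\},
\]
the covers being finite or countable. As usual, the $U_k$ may be taken open:
by continuity of $h$, each $U_k$ has an open neighbourhood of diameter at
most $2\delta$ whose term in the sum is larger by at most
$\varepsilon2^{-k}$. For $s>0$ let $h_s$ be a gauge equal to
$(\log(1/r))^{-s}$ on $(0,1/e)$. The logarithmic Hausdorff dimension of $E$
is $\dim_{\log}E=\inf\{s>0:\Haus^{h_s}(E)=0\}$, where
$\inf\emptyset=\infty$.

Give $\T=\R/\Z$ the metric $\|y-z\|$, and put
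\[
 T_py=py,\qquad
 F_p(x)=\overline{\{T_p^ix:i\geq0\}},\qquad
 E_p=\{x\in\T:m_p(x)>0\}.
\]
A point $x\in E_p$ is irrational, since otherwise $\|qx\|=0$ for infinitely
many $q$. The sequence in \eqref{eq:mp} thus has positive terms and a
positive lower limit, so
\begin{equation}\label{eq:beta}
 \beta=\inf_{q\geq1}q|q|_p\|qx\|>0.
\end{equation}

The following is \cite[Theorem~2.2]{BPZ} with an explicit constant.

\begin{theorem}\label{thm:main}
For every prime $p$, every $x\in E_p$ and every gauge $h$,
\begin{equation}\label{eq:main}
 \Haus^h(F_p(x))\geq\frac1{\log p}\,\liminf_{r\to0}h(r)\log(1/r).
\end{equation}
In particular, $\Haus^{h_1}(F_p(x))\geq1/\log p$. The measure
$\Haus^h(F_p(x))$ is positive when the lower limit in \eqref{eq:main} is
positive, and infinite when $h(r)\log(1/r)\to\infty$ as $r\to0$.
\end{theorem}

Before the proof we recover \cite[Corollaries~2.3 and~2.4]{BPZ}. The step
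from positive to infinite measure below is the one used there in the $t$-adic
case.

\begin{corollary}\label{cor:Ep}
If $x\in E_p$, then $\dim_{\log}F_p(x)\geq1$, the set $E_p$ has the
cardinality of the continuum, and $\Haus^{h_1}(E_p)=\infty$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:Ep}]
The first claim follows from \eqref{eq:main} with $h=h_s$, $s\leq1$. The set
of all $y$ such that $q|q|_p\|qy\|\geq\beta$ for every $q\geq1$ is closed and
contains $x$. It is mapped into itself by $T_p$, because $pq|pq|_p=q|q|_p$.
Hence $E_p$ contains the compact set $F_p(x)$. This set has positive measure,
so it is uncountable and therefore has the cardinality of the continuum.

Since $m_p(T_py)\leq p\,m_p(y)$, each of the $p$ disjoint arcs
$(a/p,(a+1)/p)$ contains a copy $(a+E_p)/p\subseteq E_p$ of
$E_p\subseteq(0,1)$. Rescaling preserves $\Haus^{h_1}$, as
$h_1(r/p)/h_1(r)\to1$ for $r\to0$. Thus
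$\Haus^{h_1}(E_p)\geq p\,\Haus^{h_1}(E_p)>0$, and the measure is infinite.
\end{proof}

\subsection{A pigeonhole lemma}\label{sec:lemma}

\begin{lemma}\label{lem:count}
Let $(X,\rho)$ be a compact metric space without isolated points, and let
$b>1$ and $c>0$. Suppose that $x_0,x_1,\ldots\in X$ satisfy
\begin{equation}\label{eq:sep}
 \rho(x_i,x_j)\geq c\,b^{-(j-i)}\qquad(0\leq i<j).
\end{equation}
Then, for every gauge $h$, the closure $F$ of $\{x_i:i\geq0\}$ satisfies
\begin{equation}\label{eq:count}
 \Haus^h(F)\geq\liminf_{r\to0}h(r)\log_b(1/r).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $0<r<c$ put $n(r)=\lceil\log_b(c/r)\rceil\geq1$. By \eqref{eq:sep}, a set
of diameter $r$ contains at most one of any $n(r)$ consecutive terms of the
sequence.

We may assume that the right side of \eqref{eq:count} is non-zero. Let
$\lambda$ be any smaller positive number. Since $n(r)\sim\log_b(1/r)$ as
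$r\to0$, there is $\delta\in(0,c)$ such that $h(r)\geq\lambda/n(r)$ for
$0<r\leq\delta$.

Cover $F$ by non-empty open sets of diameter at most $\delta$. By compactness
finitely many of them suffice, say $U_1,\ldots,U_m$. Their diameters
$r_1,\ldots,r_m$ are positive, as $X$ has no isolated points. Let
$N=n(r_1)\cdots n(r_m)$. Each of the $N$ terms $x_0,\ldots,x_{N-1}$ lies in
some $U_k$, and $U_k$ contains at most $N/n(r_k)$ of them. Hence
$N\leq\sum_kN/n(r_k)$, and
\[
 \sum_{k=1}^mh(r_k)\geq\lambda\sum_{k=1}^m\frac1{n(r_k)}\geq\lambda.
\]
Therefore $\Haus^h(F)\geq\lambda$, which proves \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $0\leq i<j$ and $q=p^j-p^i$. Then $q|q|_p=p^{j-i}-1$, so \eqref{eq:beta}
gives
\[
 \|p^jx-p^ix\|=\|qx\|\geq\beta\,p^{-(j-i)}.
\]
Lemma~\ref{lem:count} with $X=\T$, $x_i=p^ix$, $b=p$ and $c=\beta$ now yields
\eqref{eq:main}. \qed

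\begin{remark}\label{rem:sharp}
Lemma~\ref{lem:count} is sharp. Give the $2$-adic integers the metric
$\rho(y,z)=b^{-1/|y-z|_2}$ for $y\neq z$. The dense sequence $x_i=i$
satisfies \eqref{eq:sep} with $c=1$. The $2^k$ residue classes modulo $2^k$
have diameter $b^{-2^k}$, so the $h_1$-measure of the space is at most
$1/\log b$.
\end{remark}

\section{The Exceptional Set for the \texorpdfstring{$t$}{t}-adic Littlewood
Conjecture}

\subsection{Orbit closures of Laurent series}

From now on $q$ is a prime power. The field $\Fq((t^{-1}))$ carries the
absolute value $|\Gamma|=q^{\deg\Gamma}$, and $\langle\Gamma\rangle$ denotes
the part of $\Gamma$ made up of negative powers of $t$. For a polynomial
$Q=t^mM$ with $M(0)\neq0$ we put $|Q|_t=q^{-m}$. The space
$\Iq=t^{-1}\Fq[[t^{-1}]]$, with the metric $|\Theta-\Phi|$, is compact and
has no isolated points. For $\Theta\in\Iq$ let
\[
 m_t(\Theta)=\inf_{0\neq Q\in\Fq[t]}|Q|\,|Q|_t\,|\langle Q\Theta\rangle|,
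 \qquad T\Theta=\langle t\Theta\rangle,
 \qquad K(\Theta)=\overline{\{T^i\Theta:i\geq0\}}.
\]
The exceptional set for the $t$-adic conjecture is
$\Et=\{\Theta\in\Iq:m_t(\Theta)>0\}$. The next statement contains
\cite[Theorem~3.1]{BPZ}.

\begin{theorem}\label{thm:t}
Suppose that $\Theta\in\Et$. Then $\Haus^{h_1}(K(\Theta))\geq1/\log q$ and
$\Haus^{h_1}(\Et)=\infty$. Also $\dim_{\log}\Et\geq1$, and $\Et$ has the
cardinality of the continuum.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Let $c=m_t(\Theta)$. For $i<j$, the choice $Q=t^j-t^i$ gives
$|T^j\Theta-T^i\Theta|\geq c\,q^{-(j-i)}$. Lemma~\ref{lem:count} proves the
first claim.

The remaining claims are deduced as in \cite{BPZ}. From
$\langle Q\,T\Phi\rangle=\langle tQ\Phi\rangle$, $|t|\,|t|_t=1$ and
$|\langle tQ\Phi\rangle|\leq q|\langle Q\Phi\rangle|$ we get
\[
 m_t(\Phi)\leq m_t(T\Phi)\leq q\,m_t(\Phi)\qquad(\Phi\in\Iq).
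\]
By the first inequality, the closed set $\{m_t\geq c\}\subseteq\Et$ contains
the uncountable compact set $K(\Theta)$. By the second, $\Et$ contains the
$q$ rescaled copies $at^{-1}+t^{-1}\Et$, $a\in\Fq$, which lie in disjoint
balls. Rescaling preserves each $\Haus^{h_s}$, so
$\Haus^{h_s}(\Et)\geq q\,\Haus^{h_s}(\Et)$. Hence
\begin{equation}\label{eq:zero-inf}
 \Haus^{h_s}(\Et)\in\{0,\infty\}\qquad(s>0),
\end{equation}
and the theorem follows.
\end{proof}

\subsection{Odd characteristic}

Let $q$ be odd. Fix an integer $\ell\geq1$ and put
\[
 d=\frac{q^\ell-1}2,\qquad D=t^{2d}-1,\qquad W=t^{2d}+1.
\]
Let $\mathcal A$ be the set of polynomials in $\Fq[t]$ of degree less than
$d$ which are coprime to $t^d+1$. It contains all non-zero monomials of
degree less than $d$, so $B=\#\mathcal A\geq(q-1)d\geq2$. For a sequence
$\ba=(a_k)_{k\geq0}$ in $\mathcal A$ define
\begin{equation}\label{eq:Lambda}
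 \Lambda_{\ba}(t)=\sum_{k\geq0}
 \frac{t^{2^k}a_k(t^{2^{k+1}})}{W(t^{2^k})}.
\end{equation}
The $k$th term has absolute value at most $q^{-2^k}$, so
$\Lambda_{\ba}\in\Iq$. Let $\Cq$ be the set of all these series.

\begin{theorem}\label{thm:odd}
Let $q$ be odd, $\ell\geq1$ and $s=\log_2B$. Then
\begin{equation}\label{eq:odd-dioph}
 m_t(\Lambda)\geq q^{-4d}\qquad\text{for all }\Lambda\in\Cq,
\end{equation}
and
\begin{equation}\label{eq:odd-measure}
 (2d\log q)^{-s}\leq\Haus^{h_s}(\Cq)\leq(\log q)^{-s}.
\end{equation}
Consequently $\Haus^{h_A}(\Et)=\infty$ for every $A>0$, and
$\dim_{\log}\Et=\infty$.
\end{theorem}

\begin{remark}
The case $\ell=1$ gives \cite[Theorem~3.2]{BPZ}. Indeed, the roots $\zeta$ of
$t^d+1$ are then the non-squares of $\Fq$, and the fractions $a/(t^d+1)$ with
$a\in\mathcal A$ are exactly the sums $\sum_\zeta c_\zeta/(t-\zeta)$ with all
$c_\zeta\in\Fq^\times$. Thus $\mathcal C_{q,1}$ is the family $\mathcal C_q$
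that \cite{BPZ} builds from the series of Lai and Sprang, with $B=(q-1)^d$,
$s=A_q$ and $4d=2(q-1)$. In general $\Cq$ consists of the members of
$\mathcal C_{q^\ell}$ with coefficients in $\Fq$. The larger exponents come
from letting $\ell$ grow.
\end{remark}

Let $\sigma\ba=(a_{k+1})_{k\geq0}$ and $G_{\ba}=D\Lambda_{\ba}$. Splitting
off the first term of \eqref{eq:Lambda} and multiplying by $DW=D(t^2)$ gives
\begin{equation}\label{eq:functional}
 WG_{\ba}=G_{\sigma\ba}(t^2)+R,\qquad\text{where }R=t\,a_0(t^2)D.
\end{equation}
The polynomial $R$ is odd. It is coprime to $W$, because $W(0)=1$,
$a_0\in\mathcal A$ and $W-D=2$.

If $f\in\Fq(t)$ has reduced denominator $Q=t^mM$ with $M(0)\neq0$, define its
height by
\[
 H(f)=|Q|^2|Q|_t=q^m|M|^2.
\]
This is a positive integer. The substitution $t\mapsto t^2$ preserves
coprimality, so it squares both heights and absolute values.

\begin{lemma}\label{lem:descent}
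For every sequence $\ba$ in $\mathcal A$ and every $f\in\Fq(t)$,
\begin{equation}\label{eq:descent}
 |W|\,H(f)\,|G_{\ba}-f|\geq1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
If not, take a pair $(\ba,f)$ violating \eqref{eq:descent} with $H(f)$ as
small as possible. Let $t^mM$, $M(0)\neq0$, be the reduced denominator of
$f$, and put $u=Wf-R$. By \eqref{eq:functional},
\begin{equation}\label{eq:close}
 |G_{\sigma\ba}(t^2)-u|=|W|\,|G_{\ba}-f|<1/H(f).
\end{equation}
The isometry $t\mapsto-t$ fixes $G_{\sigma\ba}(t^2)$, so
$|u(t)-u(-t)|<1/H(f)$. Hence the polynomial
\[
 t^mM(t)M(-t)\bigl(u(t)-u(-t)\bigr)
\]
has absolute value less than $1$, and is zero. Thus $u$ is even, that is,
$u=g(t^2)$ for some $g\in\Fq(t)$.

The equation $u(t)=u(-t)$ reads $W(t)\bigl(f(t)-f(-t)\bigr)=2R(t)$. Let
$\omega$ be a root of $W$ in an algebraic closure of $\Fq$. As
$R(\omega)\neq0$, the function $f$ has a pole at $\omega$ or at $-\omega$.
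Since $\omega\neq0$, this means that $M(\omega)M(-\omega)=0$. But
$\omega^{q^\ell}=\omega^{2d+1}=-\omega$, so $M(-\omega)=M(\omega)^{q^\ell}$.
Therefore $M(\omega)=0$. The roots of $W$ are simple, because $2d$ is prime
to $q$, and we conclude that $W\mid M$.

It follows that $u$ has reduced denominator $t^mM/W$, whence
$H(g)^2=H(u)=H(f)/|W|^2$. In particular $H(g)<H(f)$. By \eqref{eq:close},
\[
 \bigl(|W|\,H(g)\,|G_{\sigma\ba}-g|\bigr)^2
 =H(f)\,|G_{\sigma\ba}(t^2)-u|<1.
\]
So $(\sigma\ba,g)$ also violates \eqref{eq:descent}, contrary to the choice
of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Given a polynomial $Q\neq0$, write
$\langle Q\Lambda_{\ba}\rangle=Q\Lambda_{\ba}-P$ with $P\in\Fq[t]$, and let
$f=DP/Q$. The reduced denominator of $f$ divides $Q$, so
$H(f)\leq|Q|^2|Q|_t$. Lemma~\ref{lem:descent} gives
\[
 |Q|\,|Q|_t\,|\langle Q\Lambda_{\ba}\rangle|
 =\frac{|Q|^2|Q|_t\,|G_{\ba}-f|}{|D|}\geq\frac1{|DW|}=q^{-4d},
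\]
which is \eqref{eq:odd-dioph}.

For \eqref{eq:odd-measure} we use the same covers and product measure as
\cite{BPZ}. Suppose that $\ba$ and $\ba'$ first differ at the index $k$. Then
$\Lambda_{\ba}-\Lambda_{\ba'}=\Gamma(t^{2^k})$, where $\Gamma\in\Iq$ has odd
part $t\bigl(a_k(t^2)-a_k'(t^2)\bigr)/W\neq0$. Hence
$q^{-2d}\leq|\Gamma|\leq q^{-1}$. Since $2^s=B$, we obtain
\begin{equation}\label{eq:distance}
 (2d\log q)^{-s}B^{-k}\leq h_s\bigl(|\Lambda_{\ba}-\Lambda_{\ba'}|\bigr)
 \leq(\log q)^{-s}B^{-k}.
\end{equation}
Fixing $a_0,\ldots,a_{k-1}$ divides $\Cq$ into $B^k$ sets of diameter at most
$q^{-2^k}$. Letting $k\to\infty$ gives the upper bound in
\eqref{eq:odd-measure}.

Next, let $\nu$ be the uniform product measure on the sequences in
$\mathcal A$. If an open set $U$ meets $\Cq$, then
$V=\{\ba:\Lambda_{\ba}\in U\}$ is open and non-empty, so it has more than one
element. Let $k$ be the least index at which two of its elements differ. By
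\eqref{eq:distance},
\[
 \nu(V)\leq B^{-k}\leq(2d\log q)^s\,h_s(\diam U).
\]
Summing over a countable open cover of $\Cq$ gives the lower bound in
\eqref{eq:odd-measure}.

Finally, let $A>0$ and choose $\ell$ so large that $s\geq A$. Then
$h_A\geq h_s$ near zero, and $\Cq\subseteq\Et$ by \eqref{eq:odd-dioph}. Hence
$\Haus^{h_A}(\Et)>0$, and \eqref{eq:zero-inf} shows that this measure is
infinite.
\end{proof}

\end{document}
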